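# The exact embedding bound for partial $k$-star designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $k\ge2$ and $n>k$ we determine the orders $N$ such that every partial $k$-star decomposition of $K_n$ embeds in a $k$-star decomposition of $K_N$. We also determine exactly how many new vertices are needed in the worst case. This sharpens the bounds $\frac94k$ ($k$ odd) and $(6-2\sqrt2)k$ ($k$ even) of De Vas Gunasekara and Horsley. For almost all $k$, the worst case over all $n>k$ is $(\frac54+o(1))k$, and the worst case over all $n$ is exactly $2k-2$.

## 1. Introduction

Fix $k\ge2$. A *star* is a copy of $K_{1,k}$. A *partial design of order $n$* is a set $\mathcal D$ of edge-disjoint stars in $K_n$. Its *leave* is the spanning subgraph formed by the uncovered edges. If the leave has no edges, $\mathcal D$ is a *design*. We say that $\mathcal D$ *embeds in order* $N\ge n$ if it is contained in a design of order $N$.

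Call $N$ *admissible* if $N\ge2k$ and $k\mid\binom N2$. Tarsi [10] and Yamamoto et al. [13] proved that a design of order $N\ge2$ exists if and only if $N$ is admissible.

Let $f(k)$ be the least integer such that every partial design, of any order $n$, embeds in some order at most $n+f(k)$. Define $F(k)$ in the same way, but only for orders $n>k$. A partial design of order $n\le k$ is empty, and the worst such case is $n=2$. Hence
$$f(k)=\max\{2k-2,\,F(k)\}.$$

### Previous results

| | $k$ odd | $k$ even |
|---|---|---|
| Hoffman and Roberts [5] | $f(k)\le7k-4$ | $f(k)\le8k-4$ |
| Noble and Richardson [8] | $f(k)\le3k-2$ | $f(k)\le4k-2$ |
| De Vas Gunasekara and Horsley [3] | $f(k)<\frac94k$ | $f(k)<(6-2\sqrt2)k$ |

The last row gives the best general bounds known to us. The case $k=3$ is treated in [7]. Hoffman and Roberts conjectured that $f(k)$ is about $2k$. However, [3] shows that its bounds are within $O(\sqrt k)$ of the truth when $k$ is a power of an odd prime or an odd power of $2$. So the two leading constants cannot be lowered uniformly in $k$.

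It is also proved in [3] that every admissible order $N\ge n+k$ works when $n>k(k-1)/(\sqrt{8k}-1)$. Recently Jafari [6] proved that a graph with $k$ edge-disjoint spanning trees and size divisible by $k$ decomposes into stars. We do not use that result; the critical graphs below do not have so many disjoint spanning trees.

### New results

Let $t_a(n)$ be the number of edges of the Turán graph $T_a(n)$, the balanced complete $a$-partite graph of order $n$. Put
$$\beta(N)=\frac1k\binom N2-N=\frac{N(N-2k-1)}{2k}.$$
This is increasing for $N\ge2k$, and $\beta(2k)=-1$. For $n>k$ define
$$\mu(n)=\begin{cases}\left\lfloor 2(n-k)-\sqrt{8(n-k)}\right\rfloor&\text{if }n\le2k+1,\\[1mm] \max_{a\ge1}\bigl(\lfloor t_a(n)/k\rfloor-a\bigr)&\text{if }n\ge2k+2,\end{cases}$$
$$\delta(n)=\begin{cases}k-1&\text{if }k\in\{2,4\},\text{ or }n=k+1,\text{ or }(n=k+2\text{ and }k\ne3),\\ k&\text{otherwise.}\end{cases}$$

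**Theorem 1.** *Let $n>k\ge2$. Every partial design of order $n$ embeds in order $N$ if and only if*

1. *$N$ is admissible,*
2. *$N\ge n+\delta(n)$, and*
3. *$\beta(N)\ge\mu(n)$.*

*Moreover, if $N_k(n)$ is the least such $N$, then some partial design of order $n$ embeds in no order less than $N_k(n)$.*

Thus the worst-case number of new vertices is exactly $N_k(n)-n$ for every $k$ and every $n>k$. Maximising over $n$ gives the following improvement of the main theorem of [3].

**Theorem 2.** *Let*
$$A(k)=\frac{9k-7-\sqrt{24k+40}}4,\qquad B(k)=6k-\sqrt{8k^2+6k}-\sqrt{2k}.$$

* *(a) If $k$ is odd, then $f(k)\le\max\{2k-2,\lfloor A(k)\rfloor\}$. Equality holds whenever $k$ is a prime power.*
* *(b) If $k\ge6$ is even, then $f(k)\le\max\{3k-2,\lfloor B(k)\rfloor\}$. This is within $1$ of $f(k)$ whenever $k$ is a power of $2$.*
* *(c) $f(2)=3$ and $f(4)=9$.*

For example, $f(k)=2k-2$ for all odd $k\le29$. Also $f(101)=213$, where [3] gives $f(101)\le227$.

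For almost all $k$, the leading constants themselves improve. Let $g(k)$ be the largest difference between consecutive admissible integers.

**Theorem 3.** *We have $\frac54k-O(\sqrt k)\le F(k)\le\frac54k+g(k)$. For every $\varepsilon>0$, all $k$ outside a set of natural density zero satisfy*
$$\left|F(k)-\tfrac54k\right|\le\varepsilon k\qquad\text{and}\qquad f(k)=2k-2.$$

So the conjecture of Hoffman and Roberts holds, in its strongest possible form, for almost all $k$.

### Tools

We write $e(G)$ for the number of edges of $G$, $\alpha(G)$ for its independence number, and $i_G(T)$ for the number of edges meeting a vertex set $T$. For a function $\gamma$ on vertices, $\gamma(T)=\sum_{v\in T}\gamma(v)$. Joins are written $\vee$ and disjoint unions $+$. A partial design with leave $L$ embeds in order $n+s$ exactly when $L\vee K_s$ decomposes into stars.

Matching edges to $k\gamma(v)$ copies of each vertex $v$, Hall's theorem gives the following standard criterion (compare Tarsi [11]).

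**(H)** *Let $\gamma:V(G)\to\mathbb Z_{\ge0}$. Then $G$ contains edge-disjoint stars, exactly $\gamma(v)$ of them centred at each $v$, if and only if $i_G(T)\ge k\gamma(T)$ for all $T\subseteq V(G)$.*

We use Turán's theorem [9], with the standard estimates
$$(1-\tfrac1a)\tfrac{n^2}2-\tfrac a8\le t_a(n)\le(1-\tfrac1a)\tfrac{n^2}2.$$
We also use the Caro–Wei bound $\alpha(G)\ge\sum_v1/(\deg v+1)$ [1, 12].

## 2. Embedding a given partial design

Suppose that $\mathcal D$ has leave $L$ and embeds in order $N=n+s$. The embedding adds $N+\beta(N)-|\mathcal D|$ stars. The vertices that are not centres of added stars are independent in $L\vee K_s$, and $\alpha(L\vee K_s)=\alpha(L)$. Therefore
$$|\mathcal D|-\alpha(L)\le\beta(N).\tag{1}$$

This obstruction goes back to Caro and Roditty [2]. It is shown in [3] to be the only obstruction, apart from admissibility, when $\mathcal D$ is maximal and $s\ge k$. We give a short proof that removes the maximality hypothesis. The following lemma will also be needed for $s=k-1$.

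**Lemma 4.** *Let $L$ be a graph on $V$, let $s\ge1$, and suppose that $G=L\vee K_s$ satisfies $k\mid e(G)$. Let $p$ be either the outdegree function of an orientation of $L$, or $\frac12\deg_L$. Let $\gamma:V\to\mathbb Z_{\ge0}$ be such that*
$$c(v):=s+p(v)-k\gamma(v)\in[0,s]\quad\text{for all }v\in V.$$
*Put $b=e(G)/k-\gamma(V)$. Then $G$ decomposes into stars if either*

* *(a) $s\mid b$; or*
* *(b) for all positive integers $x,y$ with $x+y=s$,*
$$\sum_{v\in V}\min\left\{\frac{c(v)}x,\frac{s-c(v)}y\right\}\ge k-\frac s2.$$

*Proof.* We have $p(V)=e(L)$, so $kb=c(V)+\binom s2\ge0$. Let $S$ be the vertex set of $K_s$. Extend $\gamma$ to $S$ with $\gamma(S)=b$, using values as equal as possible. It suffices to verify (H).

Let $T=W\cup X$ with $W\subseteq V$ and $X\subseteq S$. Put $x=|X|$ and $y=s-x$. Then
$$i_G(T)=i_L(W)+s|W|+x|V\setminus W|+\frac{x(s-1)}2+\frac{xy}2.$$
Since $i_L(W)\ge p(W)$,
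$$\begin{aligned}i_G(T)-k\gamma(W)&\ge\sum_{v\in V}\min\{c(v),x\}+\frac{x(s-1)}2+\frac{xy}2\\&=\frac{kbx}s+\frac1s\sum_{v\in V}\min\{c(v)y,\,(s-c(v))x\}+\frac{xy}2.\end{aligned}$$
We need this to be at least $k\gamma(X)$. If (a) holds or $xy=0$, then $\gamma(X)=bx/s$ and we are done. Otherwise
$$\gamma(X)-\frac{bx}s=\frac1s\sum_{u\in X,\ w\in S\setminus X}(\gamma(u)-\gamma(w))\le\frac{xy}s,$$
and (b) gives the required inequality. ∎

**Proposition 5.** *Let $n,s\ge k$ and let $N=n+s$ be admissible. A partial design $\mathcal D$ of order $n$ embeds in order $N$ if and only if (1) holds.*

*Proof.* Assume (1) and put $z=|\mathcal D|-\beta(N)$. Then $e(L\vee K_s)=k(N-z)$.

*Case 1: $z\ge0$.* We have
$$e(L)=\tfrac12s(2k+1-s)-n(s-k)-kz\le\binom{k+1}2-kz.$$
Hence $z\le k$ and $e(L)\le\binom{k-z+1}2$. So every subgraph of $L$ has a vertex of degree at most $k-z$.

By (1), $L$ has an independent set $Z$ of size $z$. By repeatedly removing a vertex of minimum degree, orient $L-Z$ with all outdegrees at most $k-z$. Direct the remaining edges into $Z$. All outdegrees are now at most $k$, and they are $0$ on $Z$. Take $\gamma=0$ on $Z$ and $\gamma=1$ on the other vertices of $L$. Lemma 4(a) applies with $b=s$.

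*Case 2: $z<0$.* Add stars within $K_n$ to $\mathcal D$ one at a time. Each increases $z$ by one, and Case 1 applies if $z$ reaches $0$. So we may assume that $z<0$ and that $L$ has maximum degree less than $k$.

Take $p=\frac12\deg_L$ and $\gamma\equiv1$, and put $\sigma=s-k$. Then $b=s-z>s$, and for every $v$,
$$\sigma\le c(v)\le\sigma+k/2,\qquad s-c(v)\ge k/2.$$
We check Lemma 4(b).

If $x\le2\sigma$, each summand is at least $k/(2s)$. The sum is then at least $k^2/(2s)\ge k-s/2$.

If $x>2\sigma$, then $y<k-\sigma$, so
$$c(v)y\le(\sigma+k/2)(k-\sigma)\le ks/2\le(s-c(v))s.$$
Each summand is therefore at least $c(v)/s$. The sum is at least $\bigl(kb-\binom s2\bigr)/s>k-s/2$. ∎

## 3. A Turán theorem for star packings

We now find the exact maximum of the left side of (1). We need two packing lemmas. The rounding argument in the first is the one used in [4].

**Lemma 6.** *Let $G$ have order $n$, and suppose that every component of its complement has order at most $n-2k$. Then $G$ contains $\lfloor e(G)/k\rfloor$ edge-disjoint stars.*

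*Proof.* Let $(X,Y)$ partition $V(G)$, with $|X|=x$ and $|Y|=y$. Suppose the $i$th component of the complement has $x_i$ vertices in $X$ and $y_i$ in $Y$. By Cauchy–Schwarz,
$$\sum_i\frac{x_iy_i}{x_i+y_i}=x-\sum_i\frac{x_i^2}{x_i+y_i}\le\frac{xy}n.$$
So $\sum_ix_iy_i\le(n-2k)xy/n$, and $G$ has at least $2kxy/n$ edges between $X$ and $Y$.

Round the numbers $\deg(v)/(2k)$ to integers $\gamma(v)$ with sum $\lfloor e(G)/k\rfloor$, rounding up those with the largest fractional parts. The errors $\eta(v)=\gamma(v)-\deg(v)/(2k)$ have sum at most $0$ and differ pairwise by at most $1$. Thus
$$\eta(X)\le\frac1n\sum_{u\in X,\ w\in Y}(\eta(u)-\eta(w))\le\frac{xy}n.$$
It follows that $k\gamma(X)\le\frac12\deg(X)+kxy/n\le i_G(X)$. Apply (H). ∎

**Lemma 7.** *Let $G$ be a complete multipartite graph on $V$. Suppose that $Z$ is empty, or that $Z$ is a part of $G$, or that $G$ is a Turán graph and $Z$ is a subset of a part. If $e(G)\ge k|V\setminus Z|$, then $G$ contains $|V\setminus Z|$ edge-disjoint stars.*

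*Proof.* For $Z\subseteq U\subseteq V$ put $\phi(U)=e(G[U])-k|U|$. By (H), applied to the indicator function of $V\setminus Z$, it suffices to show that $V$ maximises $\phi$. The hypothesis says that $\phi(Z)\le\phi(V)$.

Let $U$ be a largest maximiser, and suppose $U\ne V$. Then $U\neq Z$. Write $P_v$ for the part containing $v$. Every $u\in U\setminus Z$ has at least $k$ neighbours in $U$, and every $w\notin U$ has fewer than $k$. So for all such $u$ and $w$,
$$|U\cap P_w|>|U\cap P_u|\ge1.$$
Hence $P_w$ meets $U$ but contains no vertex of $U\setminus Z$. So $Z\neq\emptyset$, every $w\notin U$ lies in the part $P$ containing $Z$, and $U\cap P=Z$. For $u\in U\setminus Z$ we now have $P_u\subseteq U$, and therefore $|P|>|Z|>|P_u|$. This contradicts each of the three alternatives in the hypothesis. ∎

Let $M(n,a)$ be the largest number of stars in a partial design of order $n$ whose leave has independence number at most $a$.

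**Proposition 8.** *Let $j=n-k\ge1$ and $a\geq1$.*

* *(a) If $n\ge2k$, then $M(n,a)=\lfloor t_a(n)/k\rfloor$.*
* *(b) If $n\le2k+1$ and $a\le2k$, then $M(n,a)=2j-\lceil2j/a\rceil$.*

*Proof.* (a) The upper bound is Turán's theorem. For the lower bound we pack stars in $T_a(n)$. Put $c=\lceil n/a\rceil$. If $n-c\ge2k$, use Lemma 6. Otherwise all degrees lie between $n-c$ and $2k$. Since $n\ge 2k$, this gives $k(n-c)\le t_a(n)\le kn$. Apply Lemma 7 with a set $Z$ of size $n-\lfloor t_a(n)/k\rfloor$ inside a largest part.

(b) The case $a=1$ is trivial, so let $a\ge2$. For the lower bound, put
$$c=\lceil2j/a\rceil,\qquad m=2j-c,\qquad r=n-m=k-j+c\ge0.$$
Since $m\le(a-1)c$, there is a complete multipartite graph with one part $Z$ of size $r$ and at most $a-1$ other parts, each of size at most $c$. Its number of edges is at least
$$mr+\tfrac12m(m-c)=km.\tag{2}$$
Lemma 7 gives $m$ stars in it.

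For the upper bound, take a partial design with $m\ge1$ stars and leave $L$, where $\alpha(L)\le a$. We must show that $am\le2j(a-1)$.

If $n=2k+1$, Turán's theorem gives $am\le(a-1)(2j+\frac1{2k})$. This suffices, since $a-1<2k$.

Now let $n\le2k$. As in [3, Section 5], we apply the Caro–Wei bound to a leave containing a large clique. No vertex is the centre of two stars, so the non-centres form a clique $Z$ of $L$ of size $r=n-m$. Turán's theorem gives $m\le(1-\frac1a)n$, so $\theta:=m/(a-1)\le r$.

Put $w(v)=\deg_L(v)+1$. Then $\sum_vw(v)=n^2-2km$, and $w\ge r$ on $Z$. We have
$$\frac1{w(v)}\ge\frac1r-\frac{w(v)-r}{\theta^2}\quad(v\in Z),\qquad\frac1{w(v)}\ge\frac2\theta-\frac{w(v)}{\theta^2}\quad(v\notin Z).$$
Summing and using the Caro–Wei bound,
$$a\ge1+2(a-1)-\frac{n^2-2km-r^2}{\theta^2}.$$
Since $n^2-2km-r^2=m(2j-m)$, this says that $m(2j-m)\ge m^2/(a-1)$. That is the required inequality. ∎

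**Corollary 9.** *For $n>k$, the maximum of $|\mathcal D|-\alpha(L)$ over all partial designs of order $n$ is $\mu(n)$.*

*Proof.* The maximum equals $\max_a(M(n,a)-a)$. For $n\ge2k+2$, use Proposition 8(a).

Let $n\le2k+1$. The least sum of two positive integers with product at least $2j$ is $\lceil\sqrt{8j}\rceil$. Hence $\min_a(a+\lceil2j/a\rceil)=\lceil\sqrt{8j}\rceil$, and this is attained with $a\le j\le2k$. By Proposition 8(b), the maximum over $a\le2k$ is $\mu(n)$. The only other relevant case is $a=n=2k+1$, where $M(n,a)-a\le0\le\mu(n)$. ∎

We record two special cases of the construction. For $c\in\{1,2\}$, all parts other than $Z$ can be given size exactly $c$, and then (2) is the exact number of edges. So for $1\le j\le k+1$, both
$$L_1=K_{k-j+1}+(2j-1)K_1\qquad\text{and}\qquad L_2=K_{k-j+2}+(j-1)K_2$$
are leaves of partial designs of order $k+j$. These have $2j-1$ and $2j-2$ stars respectively.

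## 4. Fewer than $k$ new vertices

**Proposition 10.** *Let $n>k$. If $\delta(n)=k-1$ and $n+k-1$ is admissible, then every partial design $\mathcal D$ of order $n$ embeds in order $n+k-1$.*

*Proof.* If $n=k+1$, then $|\mathcal D|\le1$, and we relabel any design of order $2k$. In the other cases we may assume that $\mathcal D$ is maximal, so its leave $L$ has maximum degree less than $k$.

Take an orientation of $L$ with $z$ sinks (vertices of outdegree $0$). Put $\gamma=0$ on the sinks and $\gamma=1$ elsewhere. With $s=k-1$, Lemma 4(a) gives an embedding provided that
$$k-1\ \text{ divides }\ b=\tfrac1ke(L\vee K_{k-1})-(n-z).\tag{3}$$

For any graph, every number of sinks from the number of tree components up to the independence number is attainable. Indeed, a tree can be oriented with one sink, and a connected graph containing a cycle can be oriented with none. A maximum independent set can be made the set of sinks. Finally, reversing one edge changes the number of sinks by at most one.

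*If $k=2$,* condition (3) is vacuous.

*If $k=4$,* condition (3) says that the number of non-sinks is congruent to $e(L)$ modulo $3$. We arrange this in each component. Use one sink in a tree or in $K_4$, and no sink in $K_3$. Any other component contains a cycle and is not complete. It can therefore be given $0$, $1$ or $2$ sinks, and one of these choices works.

*If $n=k+2$ and $k\ge5$,* put $m=|\mathcal D|$. Proposition 8 gives $m\le3$. Since $\mu(k+2)=0$, Corollary 9 gives $m\le\alpha(L)$. The non-centres of $\mathcal D$ form a clique of $L$ with at least three vertices, so $L$ has at most $m$ tree components. We may thus take $z=m$. Then $b=(2k+1-m)-(k+2-m)=k-1$. ∎

Write $K_4^-$ for $K_4$ with one edge deleted. Part (a) of the next lemma extends an example in [3], where $L$ has a single edge.

**Lemma 11.** *The graph $L\vee K_{k-1}$ has no star decomposition if either*

* *(a) $k$ is odd and $L$ has maximum degree at most $1$; or*
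* *(b) $k\ge6$ is even and $L=K_4^-+L'$, where $L'$ has maximum degree at most $1$.*

*Proof.* Suppose there is a decomposition, and direct each edge away from the centre of its star. Let $S$ be the vertex set of $K_{k-1}$, and let $C$ be the set of centres in $V(L)$. Each vertex of $C$ has degree less than $2k$, so it is the centre of exactly one star. If it has $p$ out-neighbours in $L$, then $p\ge1$ and it receives exactly $p-1$ arcs from $S$. In particular, a component $K_1$ of $L$ contains no centre and a component $K_2$ contains exactly one.

For $v\in S$, let $d(v)$ be the number of out-neighbours of $v$ in $S\cup C$. Every $v\in S$ sends arcs to all of $V(L)\setminus C$, so the numbers $d(v)$ are all congruent modulo $k$. Also
$$d(S)=\binom{k-1}2+h,\qquad\text{where }h=e(L)-|C|$$
is the number of arcs from $S$ to $C$.

(a) Here $h=0$, so $0\le d(v)\le k-2$. The numbers $d(v)$ are therefore all equal, with common value $(k-2)/2$. This is not an integer.

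(b) The component $K_4^-$ has five edges and between two and four centres, so $1\le h\le3$. We have $d(S)=(k-1)(\frac{k-2}2-h)+kh$, and $k-1$ is invertible modulo $k$. Hence
$$d(v)=\tfrac{k-2}2-h+k\,a(v)$$
for integers $a(v)$ with $a(S)=h$.

Let $Y$ consist of $k-1-h\ge2$ vertices of $S$ with the smallest values of $a$. Then $a(Y)\le0$: either $a\le0$ throughout $Y$, or $a\ge1$ on all $h$ vertices outside $Y$. Therefore
$$\binom{|Y|}2\le d(Y)\le|Y|\left(\tfrac{k-2}2-h\right).$$
This gives $k-2-h\le k-2-2h$, a contradiction. ∎

**Proposition 12.** *For every $n>k$, some partial design of order $n$ embeds in no order less than $n+\delta(n)$.*

*Proof.* For $n=k+1$ this holds because admissible orders are at least $2k$. So let $j=n-k\ge2$.

If a leave has a component $K_2$, then there is no embedding with $s\le k-2$ new vertices, since neither end of that edge could be the centre of an added star. Such a leave always exists. Choose a $k$-set $R$ and two further vertices $u,v$. Take the stars centred at $u$ and at $v$ with leaf set $R$. At every remaining vertex outside $R$, take a star whose leaves are $u$, $v$ and $k-2$ vertices of $R$.

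We may therefore assume that $\delta(n)=k$ and that $N=n+k-1$ is admissible. Then $k\notin\{2,4\}$, and
$$\lambda=\frac{(j-1)(j-2)}{2k}\in\mathbb Z,\qquad\beta(N)=j-2+\lambda.$$
Whenever the leave chosen below has a component $K_2$, we need only exclude $s=k-1$.

*Case 1: $j=2$.* Then $k=3$. Take $L_1=K_2+3K_1$ and apply Lemma 11(a).

*Case 2: $j\ge k+1$.* Suppose first that $k$ is odd. If $n=2k+1$, take $L_2=K_1+kK_2$. If $n\ge2k+2$, take a matching with $t$ edges together with isolated vertices, where $1\le t\le k$ and $t\equiv\binom n2\pmod k$. This is a leave by Lemma 6. In both cases Lemma 11(a) applies.

If $k$ is even, none of $3k,3k+1,3k+2$ is admissible, so $n\ge2k+4$. Take $K_4^-+tK_2$ together with isolated vertices, where $1\le t\le k$ and $t+5\equiv\binom n2\pmod k$. This is a leave by Lemma 6, and Lemma 11(b) applies.

*Case 3: $3\le j\le k$ and $\lambda\ge2$.* Take $L_2=K_{k-j+2}+(j-1)K_2$, and suppose that $L_2\vee K_{k-1}$ has a decomposition. Exactly one star is centred in each of the $j-1$ copies of $K_2$, and it has every new vertex as a leaf. A new vertex has only $N-1-(j-1)=2k-1$ other edges, so it is the centre of at most one star. The same is true of each vertex of $K_{k-j+2}$, whose degree is $2k-j$. Including the $2j-2$ original stars, the resulting design has at most
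$$(2j-2)+(j-1)+(k-1)+(k-j+2)=N+j-1$$
stars. But it must have $N+\beta(N)\ge N+j$ stars.

*Case 4: $3\le j\le k$ and $\lambda=1$.* Here $k=\binom{j-1}2\ge j$, so $j\ge5$.

If $j\ge8$, then $\mu(n)\ge j>\beta(N)$. A partial design attaining the maximum in Corollary 9 violates (1) for every admissible order up to $N$.

If $j=5$, then $(k,n)=(6,11)$. Let $L=K_4^-+2K_2+3K_1$. Its complement has $48$ edges. Let $Z$ be the vertex set of a triangle of $L$. In the complement, $Z$ together with any $u\le7$ further vertices spans at most $3u+\binom u2\le6u$ edges. By (H), the complement decomposes into eight stars, one centred at each vertex outside $Z$. So $L$ is a leave, and Lemma 11(b) applies.

If $j\in\{6,7\}$, then $(k,n)$ is $(10,16)$ or $(15,22)$. Take $L_1$, which is $K_5+11K_1$ or $K_9+13K_1$ respectively. Suppose that $L_1\vee K_s$ has a decomposition, where $0\le s\le k-1$. The $2j-1$ isolated vertices are not centres, so every new vertex is a centre. If $y$ new vertices are centres of exactly one star, then
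$$(2j-1)y+\binom y2\le ky.$$
So $y=0$ when $k=10$, and $y\le5$ when $k=15$. The large clique of $L_1$ contains at least $4$ or $8$ centres respectively. In both cases there are at least $2s+3$ stars.

On the other hand, $\frac1ke(L_1\vee K_s)-2s$ is convex in $s$. It equals $1$ or $\frac{12}5$ at $s=0$, and it equals $1$ at $s=k-1$. So it is less than $3$ throughout this range, a contradiction. ∎

### Proof of Theorem 1

Condition 1 is necessary for a design of order $N$ to exist. Condition 2 is necessary by Proposition 12. Condition 3 is necessary by (1) and Corollary 9.

Conversely, assume all three conditions. If $N\ge n+k$, apply Corollary 9 and Proposition 5. Otherwise $N=n+k-1$ and $\delta(n)=k-1$, so Proposition 10 applies.

For the last assertion, let $N'$ be the largest admissible integer with $n\le N'<N_k(n)$. If there is none, we are done. If $N'$ violates condition 2, use the partial design from Proposition 12. Otherwise $N'$ violates condition 3. Since $\beta$ is increasing, a partial design attaining the maximum in Corollary 9 then violates (1) for every admissible order up to $N'$. ∎

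## 5. Proof of Theorem 2

**Lemma 13.** *Let $n>k$, let $N$ be admissible, and put $R=\sqrt{\beta(N)+2}\ge1$.*

* *(a) If $n\le2k+1$, then $\mu(n)>\beta(N)$ if and only if $n\ge k+\frac12(1+R)^2$.*
* *(b) If $\mu(n)>\beta(N)$, then $n\ge\sqrt{2k}\,(1+R)$.*
* *(c) If $\mu(n)>\beta(N)$, then $N-n<\frac54k-1$.*

*Proof.* By integrality, $\mu(n)>\beta(N)$ is equivalent to $\mu(n)+1\ge R^2$.

(a) This follows from $\mu(n)+1=\lfloor(\sqrt{2(n-k)}-1)^2\rfloor$.

(b) Put $x=n/\sqrt{2k}>1$. By Corollary 9 and Turán's theorem,
$$\mu(n)\le\max_{a\ge1}\,(x^2-x^2/a-a)\le(x-1)^2-1.$$
Hence $x-1\ge R$.

(c) If $n\le2k+1$, then (a) gives $n\ge k+\frac12(\beta(N)+5)$. So
$$N-n\le\frac{N(6k+1-N)}{4k}-k-\frac52\le\frac{(6k+1)^2}{16k}-k-\frac52<\frac54k-1.$$
For $n\ge2k+2$ we use the identity
$$2kR^2=(N-k-\tfrac12)^2-(k^2-3k+\tfrac14).\tag{4}$$
Together with (b) and $\sqrt{2k}\ge2$, it gives
$$(N-k-\tfrac12)^2\le(n-2)^2+k^2-3k+\tfrac14.$$
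If $N-n\ge\frac54k-1$, the left side is at least
$$(n+\tfrac k4-\tfrac32)^2>n^2+k^2-3n-\tfrac34k+\tfrac94,$$
which exceeds the right side. ∎

### The cases $k=2$ and $k=4$

Let $n>k$. One of the integers $n+k-1,\dots,n+3k-3$ is congruent to $0$ or $1$ modulo $2k$; call it $N$. Regard the given partial design as having order $N-k+1$ and apply Proposition 10. This shows that $f(k)\le3k-3$. For $n=k+3$, Theorem 1 gives $N_k(n)\ge4k$, so equality holds. This proves (c).

### Upper bounds

Let $k\ge3$ and $n>k$. Put $q=k$ if $k$ is odd and $q=2k$ if $k$ is even. Let $N$ be the least integer such that
$$N\equiv0\text{ or }1\pmod q,\qquad N\ge n+k,\qquad\beta(N)\ge\mu(n).$$
By Theorem 1, every partial design of order $n$ embeds in order $N$. Put $s=N-n$. If $s\le k+q-2$ we are done, so assume $s\ge k+q-1$.

If $N\equiv1\pmod q$, then minimality gives $\mu(n)>\beta(N-1)$. Lemma 13(c) then gives $s<\frac54k$, a contradiction.

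So $N=\ell k+q$ for some integer $\ell$, which is even if $k$ is even. We have $\ell k+1\ge n+k$, and minimality gives $\mu(n)>\beta(\ell k+1)$. Clearly $\ell\ge2$. If $\ell=2$, then $n=k+1$ and $\mu(n)=-1<\beta(2k+1)$, which is impossible. Thus $\ell\ge3$. Put
$$R^2=\beta(\ell k+1)+2=\tfrac12(\ell k+1)(\ell-2)+2.$$

Suppose first that $k$ is odd and $n\le2k+1$. By Lemma 13(a),
$$s\le\ell k-\tfrac12(1+R)^2=\frac{k\ell(6-\ell)-\ell-4}4-R.$$
For $\ell\ge3$ this is largest at $\ell=3$, where it equals $A(k)$.

In all other cases $\ell\ge4$. By Lemma 13(b) and (4),
$$s\le q+\ell k-\sqrt{2k}-\sqrt{\bigl((\ell-1)k+\tfrac12\bigr)^2-\bigl(k^2-3k+\tfrac14\bigr)}.$$
Since $k^2-3k+\frac14>0$, the right side decreases with $\ell$. Putting $\ell=4$ gives $s\le B(k)+q-2k$. For even $k$ this is the required bound.

For odd $k$ it gives $s<2.18k-\sqrt{2k}$. If $3\le k\le25$, this is less than $2k-1$ (by convexity it suffices to check the endpoints), contrary to assumption. If $k\ge25$, it is less than $A(k)$, because $2.18k\le\frac{9k-7}4$ and $2k>\frac{3k+5}2$.

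### Sharpness for odd prime powers

We always have $f(k)\ge2k-2$, so suppose $\lfloor A(k)\rfloor\ge2k-1$. Let $R^2=\beta(3k+1)+2=\frac{3k+5}2$, and take
$$n=k+\left\lceil\tfrac12(1+R)^2\right\rceil=4k-\lfloor A(k)\rfloor\le2k+1.$$
By Lemma 13(a), $\mu(n)>\beta(3k+1)$. Admissible integers are congruent to $0$ or $1$ modulo $k$, so $N_k(n)\ge4k$. Hence $f(k)\ge\lfloor A(k)\rfloor$.

### Powers of two

Let $k\ge8$ be a power of $2$. The next admissible integer after $4k+1$ is $6k$. Taking $n=3k+2$ in Theorem 1 gives $f(k)\ge3k-2$.

Now let $R^2=\beta(4k+1)+2=4k+3$, and take
$$n=\left\lceil\sqrt{2k}\,(1+R)\right\rceil+1=6k-\lfloor B(k)\rfloor+1.$$
Put $x=n/\sqrt{2k}$ and $a=\lceil x\rceil$. Then
$$\frac{t_a(n)}k-a\ge(x-1)^2-1-\frac{(a-x)^2}a-\frac a{8k}.$$
Since $x-1-R\ge1/\sqrt{2k}$ and $a\le3(x-1)$,
$$(x-1)^2-R^2\ge\frac R{\sqrt{2k}}+\frac{x-1}{\sqrt{2k}}\ge1+\frac a{8k}.$$
As $(a-x)^2/a<1$, we obtain $\mu(n)\ge R^2-1>\beta(4k+1)$. So $N_k(n)\ge6k$ and $f(k)\ge\lfloor B(k)\rfloor-1$. ∎

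## 6. Proof of Theorem 3

By Theorem 1 and Lemma 13(c), a partial design of order $n>k$ embeds in every admissible order $N\ge n+\frac54k$. Hence $F(k)\le\frac54k+g(k)$.

For the lower bound, take $n=\lceil\frac74k+2\sqrt k\rceil$. For large $k$ we have $n\le2k$ and
$$\mu(n)=\tfrac32k+(4-\sqrt6)\sqrt k+O(1)>\tfrac32(k-1)=\beta(3k).$$
So $N_k(n)>3k$, and $F(k)>\frac54k-2\sqrt k-1$.

It remains to show that, for every $\varepsilon>0$, we have $g(k)\le\varepsilon k$ outside a set of density zero. This gives the assertion about $F(k)$. Taking $\varepsilon<\frac34$ then gives $f(k)=\max\{2k-2,F(k)\}=2k-2$ for almost all $k$.

Fix an open interval $I\subseteq(0,1)$ of length $\rho>0$. Call $k$ *$I$-good* if some integer $N$ satisfies $2k\mid N(N-1)$ and $N/(2k)\in I$.

Let $p$ be an odd prime and let $a$ be an integer with $a/p\in I$. Choose $u$ with $2ua\equiv1\pmod p$. If $k\equiv pu\pmod{p^2}$, then $N=2ka/p$ is divisible by $2k/p$, and $N-1$ is divisible by $p$. So $k$ is $I$-good.

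Different values of $a$ give different residue classes modulo $p^2$. Hence at least $\rho p-1$ classes modulo $p^2$ consist of $I$-good integers. By the Chinese remainder theorem, for every $P$ the integers that are not $I$-good have upper density at most
$$\prod_{\substack{2/\rho<p\le P\\ p\text{ prime}}}\left(1-\frac{\rho p-1}{p^2}\right).$$
This tends to $0$ as $P\to\infty$, because $\sum_p1/p$ diverges.

Apply this to the $h$ intervals $(\frac{i-1}h,\frac ih)$, $1\le i\le h$. Outside a set of density zero, $k$ is good for all of them. The solutions of $2k\mid N(N-1)$ are periodic with period $2k$, so every such $k$ has $g(k)\le4k/h$. Choosing $h\ge4/\varepsilon$ completes the proof. ∎
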